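\documentclass[prd,nofootinbib,twocolumn]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{From Bulk Reconstruction to Exact Holography for Spin Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


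\begin{abstract}
Spin networks with one node and one loop are known to reach every boundary state of a region in loop quantum gravity. This led Livine to propose a dynamics whose physical states would be in one-to-one correspondence with boundary states. We construct such a gauge equivalence, on all graphs and for all regions at once. On oriented graphs, every bulk state is equivalent to a unique one-loop state whose loop spin $k$ and closure defect $s$ satisfy $s/2\le k\le 3s/2$. The dictionary is unitary and the upper bound is optimal. When the orientation of the links is itself gauge, the one-loop reconstruction misses all odd closure defects. Two loops are then necessary and sufficient, both for the dynamics and for purifying mixed boundary states. We also prove that coarse-graining by gauge-fixing can never define a holographic equivalence. Finally, we classify the factorizing amplitudes invariant under the fusion of nodes, which range from BF theory to exact holography according to a closed subgroup of $\SO(3)$.
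\end{abstract}

\maketitle

In loop quantum gravity, a bounded region of space is a piece of spin network, and its boundary state is carried by the links that leave the region. For given boundary spins, the boundary Hilbert space is finite-dimensional, while the graph inside can be arbitrarily large. A quasi-local holographic principle therefore requires that almost all of the bulk data be gauge. In this letter, we investigate whether this requirement can be met exactly.

Our starting point is the work of Livine \cite{Livine17}, who showed that spin networks with a single node and a single loop span the whole boundary Hilbert space. In the spirit of \cite{DS}, he suggested defining the dynamics as a gauge equivalence that reduces every bulk state to a one-loop state, so that physical states would match boundary states one to one. He presented this as an outline, with an example on flower graphs whose loops are decoupled from the boundary. Chen and Livine then extended the reconstruction to mixed states: every $\SU(2)$-invariant boundary density matrix is induced by a pure one-loop state \cite{CL} (see \cite{BL} for a review). To our knowledge, this is the strongest reconstruction theorem available.\footnote{Gauge-fixing a region to a node with several loops preserves the entanglement between regions \cite{Chen22}, and it underlies the recent effective models of \cite{AZ}. It also preserves the number of loops. Another line of research reads spin networks as tensor networks mapping bulk data to the boundary \cite{HH,CA}.}

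These results are kinematical, and two things separate them from the proposal. The reconstruction is infinitely redundant, since every large enough loop spin produces a given closure defect. It also treats one region in isolation, whereas a gauge equivalence has to hold simultaneously in all regions, including nested and overlapping ones.

\smallskip

Let us set up a framework in which both points can be addressed. We use finite oriented abstract graphs, not necessarily connected. A region is a set of nodes with the links attached to them, and its legs are the links having only one end in it. For $N$ legs, the boundary Hilbert space is
\be
\cB=\bigotimes_{i=1}^N\cV_{j_i}\,,\qquad \sum_i j_i\in\N\,,
\ee
where $\cV_j$ is the spin-$j$ representation, of dimension $d_j=2j+1$, replaced by its dual for an incoming leg. A bulk spin network is the $\cB$-valued function of the holonomies obtained by contracting the Wigner matrices $D^{k_e}(g_e)$ of the interior links with the intertwiners of the nodes. We call $\cK(\cB)$ the space of finite superpositions of such states, over all graphs. Joining the legs of $\psi\in\cK(\cB)$ to those of an exterior state $\varphi\in\cK(\cB^*)$ gives a closed network $\psi\cup\varphi$.

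We encode a dynamics in an {\it amplitude}. This is a linear form $z$ on closed networks, with $z(\emptyset)=1$, which is unaffected by relabeling nodes and links and by erasing spin-0 links or isolated nodes. Two bulk states are gauge-equivalent when no exterior distinguishes them:\footnote{This is the universal construction of topological field theory \cite{BHMV}. In graph theory, the dimension of the quotient is called the edge-connection rank \cite{Szegedy,Regts,Whistler}.}
\be
\psi\sim\psi'\ \Longleftrightarrow\ z(\psi\cup\varphi)=z(\psi'\cup\varphi)\quad\forall\varphi\,.
\label{equiv}
\ee
An equivalence in one region holds in every larger region, since the additional nodes can be counted as part of the exterior. The physical space is $\cP(\cB)=\cK(\cB)/\!\sim$, and we call $z$ {\it holographic} if
\be
\dim\cP(\cB)=\dim\cB\qquad\text{for every }\cB\,.
\label{holo}
\ee
For example, the BF amplitude evaluates networks on the trivial connection. Its physical states are the intertwiners in $\cB$, so it is not holographic.

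We ask whether holographic amplitudes exist, how small a bulk they allow, and which moves they can treat as gauge. Sections \ref{dictionary} and \ref{moves} construct one, with optimal one-loop representatives and explicit local constraints. Section \ref{twoloops} shows that the reconstructions of \cite{Livine17,CL} depend on orienting the loop, and replaces them by a two-loop theorem in the unoriented setting. Section \ref{classification} rules out the gauge-fixing recipe suggested in \cite{Livine17} and classifies the amplitudes that satisfy a weaker version of it.

\section{An exact dictionary for a single loop in the bulk}
\label{dictionary}

Our first aim is the following statement.

\smallskip
\noindent{\bf (A)} {\it There is a holographic amplitude for which every bulk state is equivalent to a unique state with one node and one loop, supported on
\be
\frac s2\le k\le\frac{3s}2\,,
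\label{window}
\ee
where $k$ is the loop spin and $s$ the closure defect. With their kinematical scalar product, these one-loop states are mapped unitarily onto $\cB$. No holographic amplitude admits a smaller upper bound on $k$.}
\smallskip

Let us begin with the one-loop states. The closure defect is the total spin $s\in\N$ of the boundary \cite{Livine13}. We decompose $\cB$ by choosing isometric intertwiners $\cI:\cV_s\to\cB$ whose images are mutually orthogonal and span $\cB$. In each $\cV_s$ we use a basis $|s,M\ra$ of real spherical harmonics, with $M=-s,..,s$. The vectors $\cI|s,M\ra$ then form an orthonormal basis of $\cB$.

Under conjugation, $\End(\cV_k)$ contains each spin $s=0,1,..,2k$ exactly once. It thus has a basis of Hermitian multipole operators $T^k_{sM}$, orthonormal for the trace, which transform like the $|s,M\ra$. For $k\ge s/2$ we set
\be
X^{s,k}[G]=\sqrt{\frac{d_k}{d_s}}\sum_M\tr\big[D^k(G)\,T^k_{sM}\big]\,|s,M\ra\,.
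\label{X}
\ee
These functions are covariant under conjugation of $G$, and the orthogonality of Wigner matrices gives
\be
\int\rd G\,|X^{s,k}[G]\ra\la X^{s',k'}[G]|=\delta_{ss'}\delta_{kk'}\,\frac{\id}{d_s}\,.
\label{ortho}
\ee
By the Peter-Weyl theorem, the $\cI X^{s,k}$ form an orthonormal basis of the states with one node and one loop. Up to normalization, they are the states used in \cite{Livine17}.

Now take any family $w$ of operators $w_k\in\End(\cV_k)$ with $w_0=1$. We define a linear map
\be
Z_w:\cK(\cB)\to\cB
\ee
by substituting $w_{k_e}$ for $D^{k_e}(g_e)$ on every interior link.\footnote{This extends the coarse-graining maps of \cite{LT}, which evaluate the state on fixed bulk holonomies. Here the $w_k$ need not represent a group element.} On closed networks it defines an amplitude $z_w$. Since intertwiners are invariant, we have
\be
Z_{h\cdot w}\,\psi=h\,Z_w\psi\,,\quad (h\cdot w)_k=D^k(h)\,w_k\,D^k(h)^{-1},
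\label{cov}
\ee
for all $h\in\SL(2,\C)$. In particular $z_{h\cdot w}=z_w$, so the amplitude selects no internal direction. Gluing turns each pair of legs into one link, whence
\be
z_w(\psi\cup\varphi)=\big(Z_w\varphi\,,\,W_\cB\,Z_w\psi\big)\,,\quad W_\cB=\bigotimes_i w_{j_i}\,.
\label{glue}
\ee
The bracket pairs $\cB^*$ with $\cB$, and $w_{j_i}$ is transposed on incoming legs.

The range \eqref{window} contains exactly $2s+1$ values of $k$, one for each basis vector of $\cV_s$, according to $M=2(k-s)$. We use the loop spin to store this label, by choosing
\be
w_k=\sqrt{d_k}\;\id+\sum_{\substack{s\ge1\\ 2k/3\le s\le 2k}}\sqrt{\frac{d_s}{d_k}}\;T^k_{s,\,2(k-s)}\,.
\label{model}
\ee
These operators are Hermitian and positive definite. Indeed, the squared Hilbert-Schmidt norm of the sum is at most $\sum_{s=1}^{2k}d_s/d_k=(d_k^2-1)/d_k$, so its operator norm is less than $\sqrt{d_k}$.

Let $Z$ denote the map for this choice, and write $Y^s_M=X^{s,\,s+M/2}$. Substituting \eqref{model} in \eqref{X} gives
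\be
Z\,Y^s_M=|s,M\ra\,,\qquad |M|\le s\,.
\label{ZY}
\ee
This includes $s=0$, where $Y^0_0=1$ is a node with a spin-0 loop. We define the reconstruction map by
\be
\Phi:\ \cI|s,M\ra\longmapsto\cI\,Y^s_M\,.
\ee
It sends an orthonormal basis of $\cB$ to an orthonormal basis of the one-loop states obeying \eqref{window}, and $Z\Phi=\id$.

Thus $Z$ is onto for every boundary, and in particular for $\cB^*$. Since $W_\cB$ is invertible, eqn.\eqref{glue} yields
\be
\psi\sim\psi'\ \Longleftrightarrow\ Z\psi=Z\psi'\,.
\label{kernel}
\ee
Hence $\cP(\cB)\simeq\cB$, and $\Phi Z\psi$ is the only state in the image of $\Phi$ that is equivalent to $\psi$.

For optimality, take any holographic amplitude and a single leg of spin $s$. The physical space has dimension $2s+1$. The one-loop states with $k\le\Lambda$ are spanned by at most $2\Lambda-s+1$ functions $X^{s,k}$. They can represent all physical states only if $\Lambda\ge3s/2$. This proves (A).

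\smallskip

The dictionary is consistent with the boundary density matrix $\rho[\psi]=\int\rd G\,|\psi[G]\ra\la\psi[G]|$ of \cite{CL}. Comparing \eqref{ortho} with Schur's orthogonality relations gives, for all $b\in\cB$,
\be
\rho[\Phi b]=\int_{\SU(2)}\rd h\;h\,|b\ra\la b|\,h^{-1}\,.
\ee
Every rotation-invariant boundary observable therefore has the same expectation value in $b$ and in the bulk state $\Phi b$. The remaining information in $b$ is held by the loop spin.

The amplitude is also reflection positive. The mirror image $\bar\psi$ of a state has reversed links and conjugated intertwiners. As the $w_k$ are Hermitian, $Z\bar\psi$ is the bra associated to $Z\psi$, and $z_w(\psi\cup\bar\psi)=\la Z\psi|W_\cB|Z\psi\ra\ge0$.

\section{From the dictionary to local constraints}
\label{moves}

The operator $\Pi=\Phi Z$ is a projector onto the one-loop representatives, and its kernel consists of the states equivalent to zero. It is an explicit version of the operator called for in \cite{Livine17}. The image of a region under $Z$ is obtained by contracting the images of its parts, with $w_k$ on the links between them. Applying $\Pi$ to a subregion therefore leaves this image unchanged. Any sequence of partial coarse-grainings, followed by $\Pi$ on the whole region, ends on the same one-loop state.

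We can also generate the equivalence by three local moves, together with the relabelings and erasures allowed for every amplitude.

The first move is the {\it fusion} of two nodes. It replaces them by one node carrying the tensor product of their intertwiners and keeps all the links, so that those which joined the two nodes become loops. The second move removes the loops lying outside the range \eqref{window}:
\be
X^{0,k}\sim d_k^{3/2}\,,\qquad X^{s,k}\sim0\quad\text{for } k>\tfrac{3s}2>0\,.
\label{move2}
\ee
The third move merges two loops attached to the same node:
\begin{multline}
Y^{s_1}_{M_1}[G_1]\otimes Y^{s_2}_{M_2}[G_2]\\
\sim\sum_{s,M}\la s,M|C_s^\dagger|s_1,M_1;s_2,M_2\ra\;C_s\,Y^s_M[G]\,,
\label{move3}
\end{multline}
where $C_s:\cV_s\to\cV_{s_1}\otimes\cV_{s_2}$ is the Clebsch-Gordan isometry.

Each move preserves $Z$. This is immediate for fusion. It follows from \eqref{X} and \eqref{model} for the second move, and from \eqref{ZY} and $\sum_sC_sC_s^\dagger=\id$ for the third. Conversely, fusion turns any state into a flower, that is, a single node with loops. A flower state is a sum of products $X^{s_1,k_1}\otimes..\otimes X^{s_L,k_L}$ mapped into $\cB$ by intertwiners. The second move leaves only factors $Y^s_M$, and the third reduces their number to one. The outcome lies in the image of $\Phi$, so it equals $\Pi\psi$. The three moves thus generate the whole equivalence \eqref{kernel}.

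By \eqref{cov}, the loop $Y^s_M$ evaluates to $D^s(h)|s,M\ra$ on the rotated family $h\cdot w$, and \eqref{move3} is then the product rule for Wigner matrices. The loops of a region behave as functions of one element of $\SO(3)$, a frame relative to which the boundary spins are oriented.\footnote{Storing a frame in multiplicity spaces of dimension $d_s$ is a standard idea in the theory of quantum reference frames \cite{BRS}.}

The special form \eqref{model} serves to make the dictionary unitary, but holography itself needs no fine-tuning. The rest of the proof only requires that each $w_k$ be invertible and that, for each $s$, the $2s+1$ vectors $Z_wY^s_M$ be independent. These conditions say that countably many determinants are non-zero. Each determinant is a polynomial in finitely many $w_k$, and it does not vanish at \eqref{model}. Therefore, if the $w_k$ with $k>0$ are drawn independently from probability densities on Hermitian matrices, $z_w$ is almost surely holographic, with unique representatives in the range \eqref{window}. The conditions also hold for $(1-\epsilon)\id+\epsilon w_k$ with $0<\epsilon\le1$, while $\epsilon=0$ is the BF amplitude. Holographic amplitudes thus occur as arbitrarily small deformations of BF theory.

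\section{Two loops for unoriented graphs}
\label{twoloops}

So far, as in \cite{Livine17,CL}, the orientation of the links has been part of the data. For combinatorial spin networks it is a convention, and physical states are invariant under graph automorphisms, including those that reverse links \cite{BY,BRY}. Let us call an amplitude {\it combinatorial} if it is invariant under reversing a link, with $g\to g^{-1}$, and under subdividing a link by a bivalent node. Such an amplitude is cylindrically consistent, so it defines a diffeomorphism-invariant linear form on embedded spin networks. We now show:

\smallskip
\noindent{\bf (B)} {\it For every combinatorial amplitude, the states $\cI X^{s,k}$ with odd $s$ are equivalent to zero. There is nevertheless a holographic combinatorial amplitude for which every state is equivalent to a flower with at most two loops. Likewise, automorphism-invariant states on a flower purify all invariant boundary density matrices with two loops, but not with one.}
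\smallskip

Let $\tau$ be the transposition on $\End(\cV_k)$ defined by the invariant bilinear form of $\cV_k$. It reverses products, preserves the trace and commutes with conjugation. It sends $D^k(G)$ to $D^k(G^{-1})$, and hence the generators $\vec J$ to $-\vec J$. The highest weight vector of the spin-$s$ multipoles is $J_+^s$, so $\tau(T^k_{sM})=(-1)^sT^k_{sM}$ and
\be
X^{s,k}[G^{-1}]=(-1)^s\,X^{s,k}[G]\,.
\label{parity}
\ee
For odd $s$, reversing the loop makes $\cI X^{s,k}$ equivalent to its own opposite, which is the first claim. With two spin-$\frac12$ punctures, for instance, a node with one loop reaches only the singlet.

Adding nodes does not remove the obstruction. Consider a single leg of odd spin $s$ and a graph with at most one independent cycle, and erase the spin-0 links. A univalent node carries no intertwiner. A non-zero state must therefore live on a cycle joined to the leg by a path. Removing the bivalent nodes leaves some $X^{s,k}$, which is equivalent to zero. A holographic combinatorial amplitude thus needs graphs with at least two cycles.

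To see that two are enough, let $w'_k=\frac12(w_k+\tau w_k)$ be the even-$s$ part of \eqref{model}. It is positive definite by the same norm estimate. Its positive square root $a_k$ is a polynomial in $w'_k$, so $\tau a_k=a_k$. Call a node {\it branching} if at least three ends of links or legs with non-zero spin meet there. We define $Z':\cK(\cB)\to\cB$ by inserting $a_k$ on every end attached to a branching node and setting all holonomies to the identity.

Let $z'$ be the corresponding amplitude. Each link carries $\id$, $a_k$ or $a_k^2$, all of which are fixed by $\tau$, and a new bivalent node inserts nothing. So $z'$ is combinatorial. Gluing does not change which nodes are branching, so
\be
z'(\psi\cup\varphi)=\big(Z'\varphi\,,\,Z'\psi\big)\,.
\ee
As in section \ref{dictionary}, it is now sufficient to show that $Z'$ maps the flowers with at most two loops onto $\cB$.

If all boundary spins vanish, $\cB=\C$ and a node without loops is enough. Otherwise, a flower with a loop of non-zero spin is branching, and on it
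\be
Z'=\Big(\bigotimes_i a_{j_i}\Big)\,Z_{w'}\,,
\ee
with an invertible prefactor. It remains to reach every $\cV_s$ by applying $Z_{w'}$ to such flowers. For $s=0$ we use $X^{0,1/2}$, which gives $\tr\,w'_{1/2}>0$. For even $s\ge2$, eqn.\eqref{ZY} still holds. For odd $s$ we use the isometry $C_s:\cV_s\to\cV_{s+1}\otimes\cV_2$, whose target involves only even spins:
\be
Z_{w'}\,C_s^\dagger\big(Y^{s+1}_{M_1}\otimes Y^2_{M_2}\big)=C_s^\dagger\,|s+1,M_1;2,M_2\ra\,.
\ee
These vectors span $\cV_s$, since $C_s^\dagger$ is onto. This proves the second claim.

We turn to mixed states. An invariant density matrix on $\cB$ takes the form
\be
\rho=\sum_s\frac1{d_s}\sum_{\cI,\cI'}(\rho_s)_{\cI\cI'}\;\cI\,\cI'^\dagger\,,\qquad\rho_s\ge0\,.
\ee
On a given flower, let $X^{s,\alpha}$, with $\alpha=1,..,m_s$, be an orthonormal basis of the $\cV_s$-valued covariant functions that we allow. By Schur's lemma they satisfy \eqref{ortho}, with $\alpha$ in place of $k$. The state $\sum c^s_{\cI\alpha}\,\cI X^{s,\alpha}$ therefore induces the blocks $\rho_s=c^sc^{s\dagger}$. As usual for purifications, $\rho$ can be obtained if and only if
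\be
\mathrm{rank}\,\rho_s\le m_s\qquad\forall s\,.
\label{rank}
\ee
For one oriented loop all the $m_s$ are infinite, which is the theorem of \cite{CL}. If we impose invariance under reversal, \eqref{parity} gives $m_s=0$ for odd $s$, and that theorem no longer holds.

With two loops, the automorphisms reverse either loop or exchange them. Invariant functions are obtained by symmetrizing in $G_1\leftrightarrow G_2$ the expressions
\be
\begin{array}{ll}
X^{s,k_1}[G_1] & \text{for even } s\,,\\[3pt]
C_s^\dagger\big(X^{s+1,k_1}[G_1]\otimes X^{2,1}[G_2]\big)\quad & \text{for odd } s\,,
\end{array}
\ee
for any $k_1>s+1$. The two loops carry different spins, so the symmetrization does not vanish, and different $k_1$ give orthogonal functions. All the $m_s$ are thus infinite, and \eqref{rank} completes the proof of (B).

\section{From BF theory to holography}
\label{classification}

The recipe suggested in \cite{Livine17} was to promote coarse-graining by gauge-fixing \cite{LT,Livine13,Charles} to a gauge equivalence. Its elementary step is the {\it contraction} of a link between two distinct nodes: the holonomy is set to the identity and the nodes are merged. The outcome is known to depend on which links are contracted \cite{Chen22,AZ}. We show that identifying all the outcomes removes too many states.

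\smallskip
\noindent{\bf (C)} {\it Suppose that every contraction is a gauge equivalence. On a boundary with $N\ge2$ punctures of spin $\frac12$, every state is then equivalent to the intertwiner obtained by evaluating it on the trivial connection. In particular, the amplitude is not holographic.}
\smallskip

After connecting the graph by spin-0 links and contracting a maximal tree, we may assume that $\psi$ lives on a flower. Pick a leg $i$ and a loop with holonomy $G$, leaving the other loops implicit. Insert a new node on that loop and move the leg $i$ to it. Let $g$ be the holonomy from the old node to the new one, and $g'$ the holonomy back. Writing $D_i$ for the action on the leg $i$, the function
\be
\Psi[g,g']=D_i(g)\,\psi[g'g]
\ee
is covariant at both nodes, so it belongs to $\cK(\cB)$. Contracting one or the other of the two links gives
\be
\psi[G]\sim D_i(G)\,\psi[G]\,.
\label{slide}
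\ee
This holds for every flower state, so it also holds with $D_i(G^{-1})$.

Now recall that the invariant tensors in $\cV_{1/2}^{\otimes2n}$ are spanned by products of two-spin singlets. Every flower state is consequently a linear combination of products of spin-$\frac12$ strands, as in the loop representation \cite{RS}. An open strand joins two legs and carries a word $U$ in the loop holonomies and their inverses. A closed strand is a factor $\tr\,U$, which we absorb into an open strand using $(\tr\,U)\,\id=U+U^{-1}$. Each resulting term is obtained from a constant intertwiner by applying finitely many operators $D_i(G_l^{\pm1})$. By \eqref{slide} it is equivalent to that intertwiner, which is its value at $G_l=\id$. As the intertwiners form a proper subspace of $\cB$, this proves (C).

\smallskip

The amplitudes $z_w$ escape this result by keeping only fusion, which is the contraction of spin-0 links. They also factorize over disjoint unions,
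\be
z(\psi\sqcup\varphi)=z(\psi)\,z(\varphi)\,.
\label{factor}
\ee
This property says that $\psi\sim z(\psi)\,\emptyset$ for every closed network. It is exactly the holographic condition \eqref{holo} for the empty boundary. Together with fusion, it determines the form of all the physical spaces. We write $\cB^H$ for the vectors of $\cB$ fixed by a group $H$.

\smallskip
\noindent{\bf (D)} {\it Every factorizing amplitude invariant under fusion is of the form $z_w$. The family $w$ can be chosen to commute with a closed subgroup $H\subset\SU(2)$, containing $-\id$, such that
\be
\cP(\cB)\simeq W_\cB\,\cB^H\qquad\text{for every }\cB\,.
\label{PH}
\ee
Thus $\dim\cP(\cB)\le\dim\cB$, and the amplitude is holographic if and only if all the $w_k$ are invertible and $H=\{\pm\id\}$. Every such subgroup $H$ occurs, with invertible $w_k$ and one-loop representatives.}
\smallskip

The proof translates networks into polynomials.\footnote{This strategy is due to the work on edge-coloring models \cite{Szegedy,DGLRS,Regts,DR}, where connection ranks are computed as dimensions of invariants of a stabilizer in the orthogonal group. We adapt it to nodes labeled by intertwiners and to infinitely many spins. Our third step is a case of the known description of algebras without invariant ideals \cite{Magid}, and we include the argument for completeness.} We use two standard facts on complex linear algebraic groups \cite{OV}. An orbit is open in its Zariski closure and isomorphic to the quotient by its stabilizer. A reductive group has a Zariski-dense compact subgroup.

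{\it Networks as polynomials.} Let $\cR$ be the algebra of polynomials in the matrix elements of variables $x_k\in\End(\cV_k)$, for $k>0$. The group $\SL(2,\C)$ acts on it by conjugation. Each polynomial lies in a finite-dimensional representation, so invariance under $\SU(2)$ and under $\SL(2,\C)$ coincide. A state $\psi\in\cK(\cB)$ defines the covariant polynomial map $x\mapsto Z_x\psi$. Every covariant polynomial map arises in this way, because polarizing its multi-homogeneous components gives intertwiners for flowers.

By fusion, a closed network has the same amplitude as a flower. By relabeling, we can symmetrize its intertwiner over the loops of equal spin. The symmetrized intertwiner is determined by the associated polynomial. So $z$ is a linear form on the invariant polynomials, and it is multiplicative by \eqref{factor}.

{\it Finding $w$.} Let $E$ denote the average over $\SU(2)$, and consider the proper invariant ideal
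\be
\cJ=\big\{f\in\cR\ :\ z\big(E(ff')\big)=0\ \ \forall f'\in\cR\big\}\,.
\ee
For an invariant polynomial $r$ we have $E(rf')=rE(f')$, so $r-z(r)\in\cJ$. An invariant ideal strictly larger than $\cJ$ contains an invariant $r=E(ff')$ with $z(r)\ne0$, and therefore contains 1. Hence $\cA=\cR/\cJ$ has no invariant ideals other than $0$ and $\cA$.

The quotient of $\cA$ by a maximal ideal is a field of at most countable dimension over $\C$. It equals $\C$, since a transcendental element $t$ would give uncountably many independent elements $(t-\lambda)^{-1}$. So $\cJ$ vanishes at some point $w$. Then $z(r)=r(w)$ for all invariants, that is, $z=z_w$.

{\it Identifying $\cA$.} Let $S\subset\SL(2,\C)$ be the stabilizer of $w$, and let $\cO^S$ be the algebra of polynomial functions on $\SL(2,\C)$ invariant under right multiplication by $S$. Sending $f$ to the function $h\mapsto f(h\cdot w)$ maps $\cA$ into $\cO^S$. The kernel is a proper invariant ideal, so the map is injective. Let us show that it is onto.

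A decreasing chain of algebraic subgroups terminates, so $S$ is the stabilizer of finitely many $w_k$. The orbit $\Omega$ of this finite family is isomorphic to $\SL(2,\C)/S$. Choose a polynomial $q$ vanishing on $\overline\Omega\setminus\Omega$ but not at $w$. Any $f\in\cO^S$ is regular on the principal open subset $q\ne0$ of $\overline\Omega$, so $q^nf\in\cA$ for large $n$. The left translates of $f$ span a finite-dimensional space $F\subset\cO^S$. The elements $u\in\cA$ with $uF\subset\cA$ form an invariant ideal, which contains a power of $q$ and is thus non-zero. It must contain 1, so $f\in\cA$. We conclude that $\cA=\cO^S$.

{\it The stabilizer is reductive.} Otherwise $S$ would contain the unipotent group fixing some spinor $\xi\ne0$. The elements of $\cA$ would then be polynomials in the spinor $h\xi$. Those with no constant term would form a proper invariant ideal, forcing $\cA=\C$. But then $h\cdot w$ would be constant and $S=\SL(2,\C)$, which is reductive, a contradiction. Every compact subgroup of $\SL(2,\C)$ is conjugate into $\SU(2)$, and conjugating $w$ does not change $z_w$. We may therefore assume that $H=S\cap\SU(2)$ is Zariski-dense in $S$, so that $\cB^S=\cB^H$.

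{\it The physical space.} By \eqref{cov}, the image of $Z_w$ lies in $\cB^H$. Conversely, for $b\in\cB^H$, the components of $h\mapsto hb$ belong to $\cO^S=\cA$. There is thus a polynomial map $p$ with $p(h\cdot w)=hb$. Its average
\be
\bar p(x)=\int_{\SU(2)}\rd h\;h^{-1}\,p(h\cdot x)
\ee
is covariant and satisfies $\bar p(w)=b$. So it comes from a state with $Z_w\psi=b$, and the image of $Z_w$ is exactly $\cB^H$. The same holds for $\cB^*$. As $H$ is compact, the pairing between $(\cB^*)^H$ and $\cB^H$ is non-degenerate. Since $W_\cB$ commutes with $H$, eqn.\eqref{glue} shows that $\psi\sim0$ if and only if $W_\cB Z_w\psi=0$. This is \eqref{PH}.

Applied to $\cB=\cV_j\otimes\cV_j^*$, holography requires that $w_j$ be invertible and that $H$ act trivially on $\End(\cV_j)$. For $j=\frac12$ this means $H=\{\pm\id\}$. These conditions are also sufficient, since $-\id$ acts trivially on every $\cB$.

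Finally, given $H$, let $w^H$ be the average of \eqref{model} under conjugation by $H$. These operators are positive definite. The image of $Z_{w^H}$ lies in $\cB^H$ by \eqref{cov}, and $Z_{w^H}\Phi$ is the projector onto $\cB^H$ by \eqref{ZY}. So $\cP(\cB)\simeq\cB^H$, and every class contains a one-loop state. This proves (D).

\smallskip

The group $H=\SU(2)$ gives the intertwiners, as in BF theory. The group $H=\mathrm{U}(1)$ gives one physical state per boundary multiplet. The other cases are the double covers of $\mathrm{O}(2)$ and of the finite rotation groups, down to the trivial rotation group, which gives exact holography. In all of them, the uniqueness of the physical state for an empty boundary implies the bound $\dim\cP(\cB)\le\prod_id_{j_i}$ for every region, however many loops it contains.\footnote{The $w_k$ play a role analogous to the $\alpha$-parameters of baby universes, whose values select a factorizing amplitude \cite{MM}.}

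\section*{Outlook \& Conclusion}

The reconstruction theorems of \cite{Livine17,CL} state that one loop reaches every boundary state of an isolated region. We have turned the one-loop reconstruction into a unitary one-to-one correspondence with optimal loop spins, generated by three local moves and consistent across all regions of all graphs. This realizes the holographic gauge equivalence proposed in \cite{Livine17}, with two corrections that we proved to be unavoidable. The contraction of arbitrary links cannot be gauge. And when orientations carry no physical meaning, the minimal bulk has two loops, for physical states as well as for purifications.

We have not shown that these amplitudes solve a Hamiltonian constraint obtained by quantizing general relativity, or that they have a gravitational continuum limit. Since holography is generic in the family $z_w$, it cannot select the dynamics by itself, and a semi-classical criterion will be needed to fix the $w_k$. Our classification also assumes invariance under fusion, which the amplitude of section \ref{twoloops} gives up at bivalent nodes. Describing all holographic combinatorial amplitudes remains open.

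The results suggest a test for spinfoam models. Whenever a model assigns finite amplitudes to closed networks, one can study the rank of the pairing $z(\psi\cup\varphi)$ across two spin-$\frac12$ punctures. This rank is one for BF theory and four for a holographic theory. By (D), a larger value shows that the model violates either factorization or fusion.

\end{document}
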